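\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bn}{\mathbb{B}^{n}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\dv}{\,{\rm d}v}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Poincar\'e-Sobolev stability]{A short proof of the sharp
quantitative stability of the Poincar\'e-Sobolev inequality in the hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On the hyperbolic space $\bn$, $n\ge3$, the Poincar\'e-Sobolev inequality reads
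\[
S_{n,p,\lambda}\Big(\int_{\bn}|u|^{p+1}\dv\Big)^{\frac2{p+1}}
\le\int_{\bn}\big(|\nabla u|^2-\lambda u^2\big)\dv .
\]
Bhakta, Ganguly, Karmakar and Mazumdar proved that its deficit controls the distance to
the optimizers, and that near one bubble the residual of the Euler-Lagrange equation
does the same. We give a short proof of both theorems for the full range of $p$ and
$\lambda$. Completing a square reduces both to a single first order estimate. The
non-degeneracy of the optimizer is proved by two Wronskian computations, and compactness
by a truncation which treats subcritical and critical exponents together. Apart from
textbook facts, the only input is the theorem of Mancini and Sandeep describing the
optimizers, which is already needed to state the results.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Once the optimizers of a functional inequality are known, one may ask how close to them
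a function must be if it nearly achieves equality. The model case is the Sobolev
inequality in $\R^n$, whose optimizers were found by Aubin \cite{Au} and Talenti
\cite{Ta}. Bianchi and Egnell \cite{BE} showed that the difference of its two sides
dominates the squared distance to the optimizers. Ciraolo, Figalli and Maggi \cite{CFM}
proved a companion estimate for approximate solutions of the Euler-Lagrange equation near
one bubble. See \cite{DEFFL,FG} for later developments. This article concerns the
analogues of these two results in the ball model $\bn$ of the hyperbolic space. All
gradients, Laplacians, distances and integrals below are hyperbolic, and $\|\cdot\|_q$
is the norm of $L^q(\bn)$.

\medskip
\noindent{\bf The Poincar\'e-Sobolev inequality.}
Let $n\ge3$, $1<p\le\frac{n+2}{n-2}$ and $\lambda<\frac{(n-1)^2}4$. The last number is
the bottom of the spectrum of $-\Delta$. Hence
\[
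\|u\|_\lambda^2:=\int_{\bn}\big(|\nabla u|^2-\lambda u^2\big)\dv
\]
defines an equivalent Hilbert norm on $H^1(\bn)$, and there is a largest constant
$S_\lambda=S_{n,p,\lambda}>0$ such that
\begin{equation}\label{PS}
S_\lambda\|u\|_{p+1}^2\le\|u\|_\lambda^2\qquad\text{for all }u\in H^1(\bn).
\end{equation}
Suitably normalized optimizers solve
\begin{equation}\label{EL}
-\Delta u-\lambda u=|u|^{p-1}u,\qquad u\in H^1(\bn).
\end{equation}
Throughout the article we assume, as in \cite{BGKM},
\begin{equation}\tag{H1}\label{H1}
\begin{cases}
n\ge3,\quad 1<p<\frac{n+2}{n-2},\quad \lambda<\frac{(n-1)^2}4,\qquad\text{or}\\[4pt]
n\ge4,\quad p=\frac{n+2}{n-2},\quad \frac{n(n-2)}4<\lambda<\frac{(n-1)^2}4 .
\end{cases}
\end{equation}

\begin{theorema}[Mancini-Sandeep \cite{MS}]\label{thmA}
Under \eqref{H1}, equation \eqref{EL} has a smooth, positive, radially decreasing
solution $\U=\U(d(\cdot,0))$ with the following property. Writing
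$\U_\xi:=\U(d(\cdot,\xi))$, the nonzero functions giving equality in \eqref{PS} are
exactly the elements of
\[
\Z_0:=\{c\,\U_\xi:\ c\in\R\setminus\{0\},\ \xi\in\bn\}.
\]
\end{theorema}

Testing \eqref{EL} with $\U$ gives
\begin{equation}\label{Lambda}
\Lambda:=\|\U\|_\lambda^2=\|\U\|_{p+1}^{p+1}=S_\lambda^{\frac{p+1}{p-1}}.
\end{equation}
Distances between functions are measured in $\|\cdot\|_\lambda$, and the deficit is
\[
\delta(u):=\big(\|u\|_\lambda^2-S_\lambda\|u\|_{p+1}^2\big)^{1/2}.
\]
The following is the main theorem of Bhakta, Ganguly, Karmakar and Mazumdar \cite{BGKM}.

\begin{theorem}\label{main1}
Assume \eqref{H1}. There is $C=C(n,p,\lambda)$ such that
\[
\dist(u,\Z_0)\le C\,\delta(u)\qquad\text{for all }u\in H^1(\bn).
\]
\end{theorem}

Their second theorem and its corollary concern the set $\Z:=\{\U_\xi:\xi\in\bn\}$ and
the energy
\[
I_\lambda(u):=\tfrac12\|u\|_\lambda^2-\tfrac1{p+1}\|u\|_{p+1}^{p+1},
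\qquad I_\lambda'(u)=-\Delta u-\lambda u-|u|^{p-1}u\in H^{-1}(\bn).
\]

\begin{theorem}\label{main2}
Assume \eqref{H1}. There is $C=C(n,p,\lambda)$ with the following property. If
$0\le u_j\in H^1(\bn)$, $I_\lambda'(u_j)\to0$ in $H^{-1}(\bn)$ and
$I_\lambda(u_j)\to\frac{p-1}{2(p+1)}\Lambda$, then for all large $j$
\[
\dist(u_j,\Z)\le C\,\|I_\lambda'(u_j)\|_{H^{-1}} .
\]
\end{theorem}

The restriction to large $j$ is implicit in \cite{BGKM}; it is necessary because
finitely many terms could be $0$.

\begin{corollary}\label{cor}
Assume \eqref{H1}. There are $\eps_0,C>0$, depending only on $n,p,\lambda$, such that
$\dist(u,\Z)\le C\|I_\lambda'(u)\|_{H^{-1}}$ whenever $0\le u\in H^1(\bn)$ and
$\big|\|u\|_\lambda^2-\Lambda\big|\le\eps_0\Lambda$.
\end{corollary}

These results are applied in \cite{BGKM} to fast diffusion flows and to
Hardy-Sobolev-Maz'ya inequalities; we do not revisit the applications. Several bubbles
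are treated in \cite{BGKM2}. For the critical exponent, Li, Shen and Wang \cite{LSW}
recently bounded the best constant in Theorem~\ref{main1} and showed that it is attained.
They take the spectral gap of the linearized operator from \cite{BGKM,GS}. Our constants,
like those of \cite{BGKM}, are not explicit.

\subsection{The main hurdles and what is new in the proof}
The argument of \cite{BGKM} has three substantial parts. Each is replaced here by a
direct one.

\begin{itemize}
\item \emph{Non-degeneracy.} In \cite{BGKM} this is quoted from Ganguly and Sandeep
\cite{GS}. Their proof, in the manner of Kabeya and Tanaka \cite{KT}, perturbs the
equation, constructs a mountain pass solution of the perturbed problem, repeats the
uniqueness proof of \cite{MS} for it, and compares Morse indices. We work with the
linearized equation itself. One differential identity, \eqref{Xprime}, excludes radial
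solutions, and no precise asymptotics of $\U$ are needed.

The change of variables and the energy $J$ that we use come from Kwong and Li \cite{KL}.
They appear in the hyperbolic setting, with the sign analysis of the coefficient $G$, in
\cite{MS,GS}. Our function $X$ is a linearized form of the comparison function in the
uniqueness proof of Shioji and Watanabe \cite{SW}. The non-radial modes are handled by
the classical Sturm comparison with $\U'$; compare \cite{We}.

\item \emph{Compactness.} In \cite{BGKM} this comes from Ekeland's principle, the profile
decomposition of \cite{BS}, and an expansion along Aubin-Talenti bubbles. We use a
truncation at height $1$ and the strict monotonicity of $S_\lambda$ in $\lambda$,
followed by the usual non-vanishing argument of Lions \cite{Li}.

\item \emph{The local estimates.} In \cite{BGKM} the spectrum of a weighted eigenvalue
problem is analysed, and each theorem then requires its own expansion. We observe that,
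after normalization, $\|I_\lambda'(u)\|_{H^{-1}}\le\delta(u)$. This is the completion of
a square which Dolbeault and Jankowiak \cite{DJ} used to compare the Sobolev and
Hardy-Littlewood-Sobolev deficits. Both theorems then follow from one estimate,
Proposition~\ref{key}. It is proved by the contradiction scheme of \cite{BE}, but needs
no spectral theory and no second order expansion of the deficit.
\end{itemize}

Section~\ref{sec:pre} collects notation and elementary bounds, and Section~\ref{sec:nd}
proves non-degeneracy. Theorem~\ref{main1} is proved in Section~\ref{sec:BE}, and
Theorem~\ref{main2} and Corollary~\ref{cor} in Section~\ref{sec:EL}.

\section{Geometric and functional analytic setting}\label{sec:pre}

\subsection{Polar coordinates}
We write $r=d(x,0)$, $\theta=x/|x|\in\mathbb S^{n-1}$ and $s=\sinh r$. A prime on a
function of $r$ denotes ${\rm d}/{\rm d}r$. Then
\[
{\rm d}v=s^{n-1}\,{\rm d}r\,{\rm d}\theta,\qquad
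\Delta=\partial_r^2+(n-1)\coth r\,\partial_r+s^{-2}\Delta_{\mathbb S^{n-1}} .
\]
The isometries of $\bn$ act transitively, and they preserve $\Z$ and all the norms we
use. The geodesic ball of radius $1$ about $x$ is denoted by $B(x)$.

\subsection{The linearized operator}
We give $H^{-1}(\bn)$ the norm dual to $\|\cdot\|_\lambda$. By H\"older's inequality and
\eqref{PS},
\begin{equation}\label{dual}
\|g\|_{H^{-1}}\le S_\lambda^{-1/2}\|g\|_{(p+1)/p}.
\end{equation}
Let $F(t):=|t|^{p-1}t$ and $L:=-\Delta-\lambda-p\,\U^{p-1}$. Since $F$ is $C^1$ and
homogeneous, for every $\eps>0$ there is $C_\eps$ such that
\[
|F(a+b)-F(a)-pa^{p-1}b|\le\eps a^{p-1}|b|+C_\eps|b|^p\qquad(a>0,\ b\in\R).
\]
Together with \eqref{dual} and H\"older's inequality, this gives
\begin{equation}\label{lin}
\|I_\lambda'(\U+h)-Lh\|_{H^{-1}}=o(\|h\|_\lambda)\qquad\text{as }\|h\|_\lambda\to0.
\end{equation}

\subsection{Radial profiles}
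Call $f\in C^2([0,\infty))$ \emph{admissible} if $f,f'\in L^2(s^{n-1}{\rm d}r)$. For such
$f$, both $s^{n-1}f^2$ and its derivative are integrable on $(1,\infty)$. Therefore
\begin{equation}\label{decay}
s^{\frac{n-1}2}f\to0\qquad\text{as }r\to\infty .
\end{equation}
The profile $\U(r)$ is admissible and solves
\begin{equation}\label{ode}
\U''+(n-1)\coth r\,\U'+\lambda\U+\U^p=0 .
\end{equation}
Separating variables in $L\phi=0$ leads to the equations
\begin{equation}\tag{$E_\mu$}\label{Emu}
(s^{n-1}f')'+s^{n-1}\big(\lambda+p\,\U^{p-1}-\mu s^{-2}\big)f=0,\qquad r>0.
\end{equation}

\begin{lemma}\label{profile}
The function $\eta:=-\U'$ is an admissible solution of $(E_{n-1})$, and
$0<\eta\le C\,\U$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
Equation \eqref{ode} shows that $\eta$ is admissible, and its derivative is $(E_{n-1})$.
As $\eta\ge0$, a zero of $\eta$ in $(0,\infty)$ would be a double zero and would force
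$\eta\equiv0$. So $\eta>0$. The quotient $y=\eta/\U$ satisfies
\[
y'=y^2-(n-1)\coth r\;y+\lambda+\U^{p-1}.
\]
For $M$ large, the right side is at least $y^2/2$ whenever $r\ge1$ and $y\ge M$. Since
$y$ does not blow up at a finite $r$, it follows that $y<M$ on $[1,\infty)$. On $[0,1]$
it is continuous.
\end{proof}

\section{Non-degeneracy of the linearized operator}\label{sec:nd}

The following is the non-degeneracy theorem of \cite{GS}, in the form that we need.

\begin{proposition}\label{nd}
Suppose that $\phi\in H^1(\bn)$ satisfies $L\phi=0$ and
\begin{equation}\label{orth}
\int_{\bn}\phi\;\U^{p-1}\eta\,\theta_i\dv=0,\qquad i=1,\dots,n.
\end{equation}
Then $\phi=0$.
\end{proposition}

We prove it after two lemmas on \eqref{Emu}.

\subsection{The radial mode}

\begin{lemma}\label{radial}
The only admissible solution of $(E_0)$ is $f=0$.
\end{lemma}

\begin{proof}
{\bf Step 1: A change of variables.} Put
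\[
\alpha=\frac{2(n-1)}{p+3},\qquad k=\frac{(p-1)\alpha}2,\qquad v=s^\alpha\U,
\]
and write $\dot g:=s^kg'$ for any function $g$ of $r$. Then $2\alpha+k=n-1$ and
$0<k\le1$, with $k=1$ only for $p=\frac{n+2}{n-2}$. In particular
$\alpha<\frac{n-1}2<\alpha+k$. Thus $\alpha+k>1$, and $v\to0$ at infinity by
\eqref{decay}. Differentiating twice gives
\[
\ddot v=s^{\alpha+2k}\Big(\U''+(n-1)\coth r\,\U'+\alpha(\alpha+k)\,\U
+\alpha(\alpha+k-1)s^{-2}\,\U\Big).
\]
Since $\alpha+2k=p\alpha$, equation \eqref{ode} becomes
\begin{equation}\label{v}
\ddot v+Gv+v^p=0,\qquad G:=As^{2k}-Bs^{2k-2},
\end{equation}
where $A=\lambda-\alpha(\alpha+k)$ and $B=\alpha(\alpha+k-1)>0$. We have
\[
G'=2s^{2k-3}\cosh r\,\big(kAs^2+(1-k)B\big).
\]
If $k=1$, then $A=\lambda-\frac{n(n-2)}4>0$ by \eqref{H1}. So one of the following
holds:
\begin{itemize}
\item[(a)] $A\ge0$, and $G'>0$ on $(0,\infty)$;
\item[(b)] $A<0$, $G<0$ on $(0,\infty)$, and for some $r_0$ we have $G'>0$ on $(0,r_0)$
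and $G'<0$ on $(r_0,\infty)$.
\end{itemize}

\medskip
\noindent{\bf Step 2: The energy is positive.} Define
\[
J:=\dot v^2+Gv^2+\tfrac2{p+1}v^{p+1},\qquad\text{so that}\qquad J'=G'v^2
\]
by \eqref{v}. As $r\to0$ we have $J=O(r^{2(\alpha+k-1)})\to0$. Hence $J>0$ on
$(0,\infty)$ in case (a), and on $(0,r_0]$ in case (b). In case (b), on $(r_0,\infty)$,
\[
\Big(\frac JG\Big)'=-\frac{G'}{G^2}\Big(\dot v^2+\tfrac2{p+1}v^{p+1}\Big)>0
\qquad\text{and}\qquad \frac JG\le v^2 .
\]
Since $v\to0$ at infinity, the strictly increasing function $J/G$ is negative there. So
$J>0$ on $(0,\infty)$ in both cases.

\medskip
\noindent{\bf Step 3: The identity.} Let $f$ be an admissible solution of $(E_0)$, and set
\[
w:=\frac f\U,\qquad W:=s^{n-1}(\U f'-\U'f)=v^2\dot w,\qquad
X:=\frac{\dot v}{v}\,W+\frac{p-1}{p+1}\,v^{p+1}w .
\]
By \eqref{ode} and $(E_0)$ we have $W'=-(p-1)s^{n-1}\U^pf$. Since $n-1+k=(p+1)\alpha$,
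this says
\begin{equation}\label{W}
\dot W=-(p-1)v^{p+1}w,\qquad W(0)=0.
\end{equation}
When $X$ is differentiated, the two terms containing $v^p\dot v\,w$ cancel. Using
\eqref{v} we are left with
\begin{equation}\label{Xprime}
\dot X=\Big(v\ddot v-\dot v^2+\frac{p-1}{p+1}v^{p+1}\Big)\dot w=-J\dot w .
\end{equation}

We claim that $X$ tends to $0$ at both ends of $(0,\infty)$. Note that
$\dot v/v=s^k(\U'/\U+\alpha\coth r)$. As $r\to0$, this is $O(r^{k-1})$ and
$W=O(r^{n-1})$, so $X\to0$. As $r\to\infty$, both $v$ and $vw=s^\alpha f$ tend to $0$ by
\eqref{decay}. Hence $v^{p+1}w\to0$, and $W'=o(e^{-kr})$ by \eqref{W}. Thus $W$ has a
limit. This limit is $0$, because $W$ is integrable by the Cauchy-Schwarz inequality. It
follows that $W=o(e^{-kr})$. Since $\dot v/v=O(e^{kr})$ by Lemma~\ref{profile}, again
$X\to0$.

\medskip
\noindent{\bf Step 4: Conclusion.} Integrating \eqref{W} gives
$|w'(r)|\le Cr\max_{[0,r]}|w|$ for $r\le1$. So if $w(0)=0$, then $f$ vanishes near $0$,
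and hence everywhere.

Otherwise we may assume $w(0)=1$. By \eqref{W}, $W<0$ for small $r>0$. Let $(0,\rho)$ be
the maximal interval on which $W<0$, that is, $w'<0$. By \eqref{Xprime} and Step~2, $X$
increases strictly from $0$ on this interval. Since $X\to0$ at infinity, $\rho$ is
finite. Then $W(\rho)=0$ and $X(\rho)>0$, so the definition of $X$ gives $w(\rho)>0$. As
$w$ decreases on $(0,\rho)$, it is positive on $[0,\rho]$. Now \eqref{W} gives
$W(\rho)<0$, a contradiction.
\end{proof}

\subsection{The non-radial modes}

\begin{lemma}\label{sturm}
Let $\mu\ge n-1$ and let $f\not\equiv0$ be an admissible solution of \eqref{Emu}. Then
$\mu=n-1$ and $f$ is a multiple of $\eta$.
\end{lemma}

\begin{proof}
After a change of sign, $\{r>0:f(r)>0\}$ has a component $(a,b)$, where
$0\le a<b\le\infty$. On it, the Wronskian $\Omega:=s^{n-1}(\eta f'-\eta'f)$ satisfies
\[
\Omega'=(\mu-n+1)\,s^{n-3}\eta f\ge0 .
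\]
We have $\Omega(a)\ge0$, since either $a=0$ or $f(a)=0\le f'(a)$. Likewise
$\Omega(b)\le0$ if $b<\infty$. If $b=\infty$, then $\Omega$ is monotone and integrable,
so it tends to $0$. In all cases $\Omega\equiv0$ on $(a,b)$. Hence $\mu=n-1$ and $f/\eta$
is constant on $(a,b)$. By uniqueness for the linear equation, $f/\eta$ is constant on
$(0,\infty)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{nd}]
By elliptic regularity $\phi$ is smooth. Let $Y$ be a real spherical harmonic of degree
$\ell$. Then $f(r)=\int_{\mathbb S^{n-1}}\phi(r,\theta)Y(\theta)\,{\rm d}\theta$ is an
admissible solution of \eqref{Emu} with $\mu=\ell(\ell+n-2)$. It vanishes for $\ell=0$ by
Lemma~\ref{radial}, and for $\ell\ge2$ by Lemma~\ref{sturm}. For $Y=\theta_i$,
Lemma~\ref{sturm} gives $f=c\eta$, and \eqref{orth} reads
$c\int_0^\infty\U^{p-1}\eta^2s^{n-1}{\rm d}r=0$. So $c=0$. The spherical harmonics are
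complete, and therefore $\phi=0$.
\end{proof}

\section{Stability of the inequality: Proof of Theorem~\ref{main1}}\label{sec:BE}

\subsection{Compactness}

\begin{lemma}\label{compact}
Suppose that $\|u_j\|_\lambda^2\to\Lambda$ and $I_\lambda'(u_j)\to0$ in $H^{-1}(\bn)$.
Then, along a subsequence, there are isometries $\tau_j$ such that $u_j\circ\tau_j$
converges in $H^1(\bn)$ to $\U$ or to $-\U$.
\end{lemma}

\begin{proof}
Testing $I_\lambda'(u_j)$ with $u_j$ gives $\|u_j\|_{p+1}^{p+1}\to\Lambda$. Fix
$q\in(2,p+1)$.

\medskip
\noindent{\bf Step 1: $\liminf\|u_j\|_q>0$.} Choose $\lambda'<\lambda$ for which
\eqref{H1} still holds. Inserting an optimizer for $\lambda'$ into \eqref{PS} shows that
$S_\lambda<S_{\lambda'}$.

Suppose that $\|u_j\|_q\to0$ along a subsequence. Write $|u_j|=a_j+b_j$, where
$a_j=\min\{|u_j|,1\}$. Each of $a_j^{p+1}$, $b_j$ and $b_j^2$ is at most $|u_j|^q$, so
their integrals tend to $0$. Since $\langle\nabla a_j,\nabla b_j\rangle=0$ and
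$a_jb_j=b_j$,
\[
\|u_j\|_\lambda^2=\|a_j\|_\lambda^2+\|b_j\|_\lambda^2-2\lambda\int_{\bn}b_j\dv
\ \ge\ \|b_j\|_{\lambda'}^2-o(1)\ \ge\ S_{\lambda'}\|u_j\|_{p+1}^2-o(1).
\]
In the limit, $\Lambda\ge S_{\lambda'}\Lambda^{\frac2{p+1}}>S_\lambda\Lambda^{\frac2{p+1}}
=\Lambda$, which is absurd.

\medskip
\noindent{\bf Step 2: A nonzero weak limit.} The balls $B(x)$ are mutually isometric, so
the Sobolev inequality on them gives
\[
\int_{B(x)}|u|^q\dv\le C\,\|u\|_{L^q(B(x))}^{q-2}\int_{B(x)}\big(|\nabla u|^2+u^2\big)\dv
\]
with $C$ independent of $x$. Integrating in $x$ and using Fubini's theorem,
\[
\|u\|_q^q\le C\,\|u\|_\lambda^2\,\sup_x\|u\|_{L^q(B(x))}^{q-2}.
\]
By Step~1, after composing with isometries we may assume that
$\|u_j\|_{L^q(B(0))}\ge c>0$ for large $j$. Along a subsequence, $u_j\to u$ weakly in
$H^1(\bn)$ and almost everywhere. Since $q<\frac{2n}{n-2}$, Rellich's theorem gives
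$u\ne0$.

\medskip
\noindent{\bf Step 3: Strong convergence.} The functions $F(u_j)$ are bounded in
$L^{(p+1)/p}$ and converge almost everywhere, so they converge weakly to $F(u)$. Hence
$u$ solves \eqref{EL}, and
\[
\|u\|_\lambda^2=\|u\|_{p+1}^{p+1}\le\big(\|u\|_\lambda^2/S_\lambda\big)^{\frac{p+1}2}.
\]
As $u\neq0$, this means $\|u\|_\lambda^2\ge\Lambda=\lim\|u_j\|_\lambda^2$. Thus
$u_j\to u$ strongly, and $\|u\|_\lambda^2=\|u\|_{p+1}^{p+1}=\Lambda$. By
Theorem~\ref{thmA}, $u=\pm\U_\xi$ for some $\xi$. One more isometry moves $\xi$ to $0$.
\end{proof}

\subsection{Behaviour near $\pm\Z$}
In the next estimate $u$ may change sign.

\begin{proposition}\label{key}
There are $\eps_0,C_0>0$, depending only on $n,p,\lambda$, such that every
$u\in H^1(\bn)$ with $\big|\|u\|_\lambda^2-\Lambda\big|\le\eps_0\Lambda$ satisfies
\[
\dist\big(u,\Z\cup(-\Z)\big)\le C_0\,\|I_\lambda'(u)\|_{H^{-1}} .
\]
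\end{proposition}

\begin{proof}
If not, there are $u_j$ with $\|u_j\|_\lambda^2\to\Lambda$ and
\begin{equation}\label{contra}
\dist\big(u_j,\Z\cup(-\Z)\big)>j\,\|I_\lambda'(u_j)\|_{H^{-1}} .
\end{equation}
The left side is bounded, so $I_\lambda'(u_j)\to0$. By Lemma~\ref{compact}, and because
\eqref{contra} is invariant under isometries and change of sign, we may assume that
$u_j\to\U$ in $H^1(\bn)$.

\medskip
\noindent{\bf Step 1: Choice of the centre.} By \eqref{EL},
\begin{equation}\label{expand}
\|u_j-\U_\xi\|_\lambda^2=\|u_j\|_\lambda^2+\Lambda-2g_j(\xi),\qquad
g_j(\xi):=\int_{\bn}u_j\,\U_\xi^p\dv .
\end{equation}
By Lemma~\ref{profile} the profile $\log\U$ is Lipschitz, so
\begin{equation}\label{dom}
|\U_\xi^p-\U_\zeta^p|\le C\,d(\xi,\zeta)\,\U_\zeta^p\qquad\text{if }d(\xi,\zeta)\le1 .
\end{equation}
In particular $g_j$ is continuous. It tends to $0$ as $d(\xi,0)\to\infty$, since
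$\U_\xi^p$ is bounded in $L^{(p+1)/p}$ and tends to $0$ pointwise. Also $g_j(0)>0$ for
large $j$. So $g_j$ has a maximum point, and we move it to $0$ by an isometry. By
\eqref{expand} this does not increase $\|u_j-\U\|_\lambda$.

Let $\xi(t)$ be the unit speed geodesic leaving $0$ in the $i$-th coordinate direction.
For $x\neq0$, the derivative of $d(x,\xi(t))$ at $t=0$ is $-\theta_i$. By \eqref{dom} we
may differentiate under the integral, and we find
\[
0=\frac{\rm d}{{\rm d}t}\Big|_{t=0}g_j(\xi(t))
=p\int_{\bn}u_j\,\U^{p-1}\eta\,\theta_i\dv .
\]
Thus $u_j$ satisfies \eqref{orth}. So does $\U$, because it is radial.

\medskip
\noindent{\bf Step 2: Linearization.} Let $d_j:=\|u_j-\U\|_\lambda$. Then $d_j\to0$, and
$d_j>j\|I_\lambda'(u_j)\|_{H^{-1}}$ by \eqref{contra}. The functions
$\phi_j:=(u_j-\U)/d_j$ have norm $1$ and satisfy \eqref{orth}. By \eqref{lin},
$L\phi_j\to0$ in $H^{-1}(\bn)$.

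Any weak limit point $\phi$ of $(\phi_j)$ satisfies $L\phi=0$. It also satisfies
\eqref{orth}, since $\U^{p-1}\eta\in L^2(\bn)$. Proposition~\ref{nd} therefore gives
$\phi_j\rightharpoonup0$. Since $\U\to0$ at infinity, Rellich's theorem yields
\[
1=\|\phi_j\|_\lambda^2=\langle L\phi_j,\phi_j\rangle
+p\int_{\bn}\U^{p-1}\phi_j^2\dv\longrightarrow0,
\]
a contradiction.
\end{proof}

\subsection{The deficit controls the residual}

\begin{lemma}\label{square}
If $u\in H^1(\bn)$ and $\|u\|_{p+1}^{p+1}=\Lambda$, then
$\|I_\lambda'(u)\|_{H^{-1}}^2\le\|u\|_\lambda^2-\Lambda=\delta(u)^2$.
\end{lemma}

\begin{proof}
Let $z\in H^1(\bn)$ solve $-\Delta z-\lambda z=F(u)$. By \eqref{dual} and \eqref{Lambda},
$\|z\|_\lambda^2\le S_\lambda^{-1}\Lambda^{\frac{2p}{p+1}}=\Lambda$. Hence
\[
\|I_\lambda'(u)\|_{H^{-1}}^2=\|u-z\|_\lambda^2
=\|u\|_\lambda^2-2\int_{\bn}uF(u)\dv+\|z\|_\lambda^2\le\|u\|_\lambda^2-\Lambda .
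\]
The last quantity is $\delta(u)^2$, because $S_\lambda\Lambda^{\frac2{p+1}}=\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
The case $u=0$ is trivial. Both sides are homogeneous of degree one, so we may assume
$\|u\|_{p+1}^{p+1}=\Lambda$. Then $\|u\|_\lambda^2=\Lambda+\delta(u)^2$. If
$\delta(u)^2\le\eps_0\Lambda$, then Proposition~\ref{key} and Lemma~\ref{square} give
\[
\dist(u,\Z_0)\le C_0\|I_\lambda'(u)\|_{H^{-1}}\le C_0\,\delta(u).
\]
If $\delta(u)^2>\eps_0\Lambda$, then
$\dist(u,\Z_0)^2\le\|u\|_\lambda^2\le(1+\eps_0^{-1})\,\delta(u)^2$.
\end{proof}

\section{Stability of the Euler-Lagrange equation: Proof of
Theorem~\ref{main2}}\label{sec:EL}

\begin{proof}[Proof of Corollary~\ref{cor}]
For $u\ge0$ and $\xi\in\bn$,
\[
\|u+\U_\xi\|_\lambda^2-\|u-\U_\xi\|_\lambda^2=4\int_{\bn}u\,\U_\xi^p\dv\ge0 .
\]
Hence $\dist(u,\Z)=\dist(u,\Z\cup(-\Z))$, and Proposition~\ref{key} applies.
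\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
We have
\[
\tfrac{p-1}2\|u_j\|_\lambda^2=(p+1)I_\lambda(u_j)-\langle I_\lambda'(u_j),u_j\rangle
=\tfrac{p-1}2\Lambda+o(1)+o(1)\|u_j\|_\lambda .
\]
So $(u_j)$ is bounded and $\|u_j\|_\lambda^2\to\Lambda$. Corollary~\ref{cor} then applies
to $u_j$ for all large $j$.
\end{proof}

\end{document}
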